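\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examps}[thm]{Examples}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\tp}{\otimes}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\G}{\Gamma^{\le n}}
\newcommand{\Inj}[1]{$(\mathrm{Inj}_{#1})$}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{Coker}

\begin{document}

\title{Polynomial maps of higher degree between modules}
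\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $R$-quadratic maps of Gaudier and Hartl to every degree $n$,
over every commutative ring $R$. The resulting maps are characterized by
finitely many identities independent of $R$, and are represented by a module
$P^n_R(M)$. We determine this module for all $M$, in terms of divided powers
and an ideal of $R$, when all residue fields have more than $n/2$ elements.
This bound is sharp, and it is automatic for $n\le3$. For noetherian rings and
all $n$ we decide when $P^n_R(R^d)$ embeds in the divided power algebra; the
answer depends on regularity and ramification. We also settle two questions of
Gaudier and Hartl, by computing the kernel of $I_2\otimes M\to P^2_R(M)$ and by
classifying the polynomial ideals that have a functorial presentation.
\end{abstract}

\maketitle

The subject of this paper is non-homogeneous polynomial maps between modules
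over a commutative ring $R$ with $1$. There are two classical notions. Roby's
polynomial laws \cite{Ro} exist over every ring, but do not include the map
$x\mapsto\binom x2$ on $\Z$. Passi's polynomial maps \cite{Pa} include it, but
ignore scalars; Xantcha \cite{X} extended them to modules over binomial rings.
In degree $2$, Gaudier and Hartl \cite{GH} found a common generalization over
any ring. Their main theorem \cite[4.3]{GH} describes the universal quadratic
module in terms of $\Sym^2M$, $\Gamma^2M$ and the ideal $I_2$ generated by the
elements $r^2-r$. It is accompanied by the fact that, for free $M$, this module
embeds in $M\oplus\Gamma^2M$.

The closest work in higher degree is that of Pr\'oszy\'nski and Maciejewski on
\emph{homogeneous} maps \cite{P1,MP1}. They study the equations satisfied by
forms of degree $m$. These are generated by equations of the same shape over all
rings if and only if $m\le5$, and explicit lists are known in that range. The
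idea of defining a class of maps by such equations, and the role of small
residue fields, come from this work. So does the study of the ideals $I_m$
generated by the elements $r^m-r$, which have been presented for $m=2$ in
\cite{P2,GH} and for $m=3$ and $m=2^l$ in \cite{MP2}; see also \cite{P3}.

In section 1 we define $R$-polynomial maps of degree $\le n$ and their universal
module $P^n_R(M)$, and we prove that finitely many identities suffice for each
$n$. The notion contains those of Gaudier--Hartl, Passi and Xantcha. Section 2
computes $P^n_R(R^d)$ for a local ring whose residue field has $q$ elements and
characteristic $p$. This is done for any such ring if $n<pq$, and for all $n$ if
the maximal ideal is generated by a non-zero-divisor. Section 3 contains the
structure theorem \ref{th:main} for arbitrary modules. It holds when $n<2q$ for
all residue fields, so it covers quadratic and cubic maps over all rings. In
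degree $2$ it describes the module of \cite{GH} through a different filtration,
which yields the kernel left open in \cite[\S6.3]{GH}.

One would like the same picture in all degrees. This turns out to be false, and
section 4 finds exactly where the embedding in divided powers breaks down. For
a noetherian local ring with finite residue field, the first bad degree is $2q$
if the ring is singular, and $pq$ if it is regular and ramified of dimension at
least $2$. For all other regular rings there is no bad degree. Section 5 answers
the question, asked after \cite[3.7]{GH}, of which polynomial ideals have
functorial presentations. In particular it presents $I_m$ for every $m$, and it
leads to explicit identities for cubic maps. Numbers in \cite{GH} refer to the
arXiv version.

\section{$R$-polynomial maps}

Let $n\ge1$. For an $R$-module $M$, let $R[M]$ be the group algebra, with basis
$[x]$, $x\in M$, and product $[x][y]=[x+y]$. Let $\G_R(M)$ be the divided power
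algebra modulo the terms of degree $>n$. Put $\exp(x)=\sum_{i\le n}\gamma_i(x)$,
so that $\exp(x+y)=\exp(x)\exp(y)$.

We use the following facts from \cite{Ro}. Divided powers commute with base
change and filtered colimits. The algebra $\Gamma(M/N)$ is the quotient of
$\Gamma(M)$ by the ideal generated by the $\gamma_i(y)$, $i\ge1$, $y\in N$.
Finally $\G_R(R^d)$ has the basis $\prod_l\gamma_{a_l}(e_l)$, where
$|\ba|=\sum a_l\le n$. We take this basis to be dual to the monomials
$X^{\ba}$. Thus $\G_R(R^d)$ is the dual of the module of polynomials of degree
$\le n$, and $\exp(v)$ is evaluation at $v$.

\begin{defn}
Let $S=\Z[t_1,t_2,\dots]$. An \emph{identity of degree $n$} in $d$ variables is
an element $\sum_ic_i[v_i]$ of $S[S^d]$ such that $\sum_ic_ig(v_i)=0$ for every
polynomial $g$ of degree $\le n$. Its \emph{specializations} in $R[M]$ are the
elements
\[
\sum_i\phi(c_i)\Bigl[\sum_l\phi(v_{il})x_l\Bigr],
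\]
where $\phi:S\to R$ is a ring homomorphism and $x_1,\dots,x_d\in M$. A map
$f:M\to N$ of $R$-modules \emph{satisfies} the identity if its linear extension
to $R[M]$ kills all specializations. It is \emph{$R$-polynomial of degree
$\le n$} if it satisfies all identities of degree $n$.
\end{defn}

Write $T_r$ for the operator induced by $x\mapsto rx$. It acts on $\Gamma^k$ as
$r^k$. Hence the following are identities of degree $n$:
\begin{gather}
[y]\cdot([x_0]-1)\cdots([x_n]-1),\label{id1}\\
[y]\cdot(T_{r_0}-1)(T_{r_1}-r_1)\cdots(T_{r_n}-r_n^n)[x].\label{id2}
\end{gather}

\subsubsection*{Universal $R$-polynomial map}
Let $P^n_R(M)$ be the quotient of $R[M]$ by the span of the specializations of
all identities of degree $n$, and let $\cl x$ be the class of $[x]$. Then
$x\mapsto\cl x$ is the universal $R$-polynomial map of degree $\le n$.
Multiplying an identity by $[y]$, with $y$ a new variable, gives an identity. So
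$P^n_R(M)$ is an algebra, functorial in the pair $(R,M)$. There is a natural
algebra homomorphism
\[
\iota:P^n_R(M)\to\G_R(M),\qquad\cl x\mapsto\exp(x).
\]

\begin{lem}\label{lm:formal}
\begin{enumerate}
\item The functor $P^n_R$ commutes with filtered colimits.
\item Let $R=A/J$, and let $M=M'/N$ be an $R$-module which is a quotient of an
$A$-module $M'$. Then $P^n_R(M)$ is the quotient of $P^n_A(M')$ by the ideal
generated by $J$ and the elements $\cl y-1$, $y\in N$.
\item For a multiplicative set $W\subset R$ one has
$W^{-1}P^n_R(M)=P^n_{W^{-1}R}(W^{-1}M)$.
\item If $R$ is a localization of a polynomial ring over $\Z$, in any number of
variables, and $M$ is free, then $\iota$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds because each relation involves finitely many elements, and (2) holds
because specializations lift to $A$ and $M'$.

(3) For $w\in W$, \eqref{id2} gives $\prod_{k=0}^n(T_w-w^k)=0$ on $P^n_R(M)$. So
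$T_w$ is invertible on $W^{-1}P^n_R(M)$. Now $W^{-1}M$ is a filtered colimit of
copies of $M$ along multiplications by elements of $W$. By (1) we get
$W^{-1}P^n_R(M)=W^{-1}P^n_R(W^{-1}M)$. It remains to show that the specialization
of an identity $\sum c_i[v_i]$ at $t_j=r_j/w$ and $x_l\in W^{-1}M$ vanishes in
this module. Let $u$ be a new indeterminate. For large $c$, the element
$\sum u^cc_i(t/u)[u^cv_i(t/u)]$ has polynomial entries, and it is an identity
because monomials are homogeneous. Its specialization at $t_j=r_j$, $u=w$ and
$x_l/w^c$ is $w^c$ times the given one.

(4) By (3) we may assume that $R$ is a polynomial ring. An element of $R[M]$
with zero image in $\G_R(M)$ involves finitely many indeterminates and basis
vectors, so it is itself a specialization of an identity.
\end{proof}

\begin{rem}\label{rm:test}
To prove that a set of identities implies all the others, it suffices to show
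that every map of $S$-modules $S^d\to N$ satisfying this set kills the kernel of
$S[S^d]\to\G_S(S^d)$. Indeed, given $f$, $\phi$ and the $x_l$, one applies this
to $v\mapsto f(\sum\phi(v_l)x_l)$.
\end{rem}

Put $d_f(x,y)=f(x+y)-f(x)-f(y)$. Following \cite{GH}, call $f$
\emph{$R$-quadratic} if $d_f$ is bilinear and all the maps
$x\mapsto f(rx)-r^2f(x)$ are linear.

\begin{prop}\label{pr:deg2}
A map $f$ is $R$-polynomial of degree $\le2$ if and only if $f-f(0)$ is
$R$-quadratic.
\end{prop}

\begin{proof}
The conditions on $f-f(0)$ are identities of degree $2$. Conversely, by
\cite[1.6, 3.8]{GH} the universal quadratic module of $R^d$ is
$(R\oplus I_2)^d\oplus R^{\binom d2}$, the universal map on each copy of $R$
being $r\mapsto(r,r^2-r)$. It therefore embeds in $R^d\oplus\Gamma^2(R^d)$, and
remark \ref{rm:test} applies.
\end{proof}

So the module called $P^2_R(M)$ in \cite{GH} is the augmentation ideal of ours,
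and ours is obtained by adding a summand $R$ for the constants.

\begin{thm}\label{th:finite}
For every $n$ there is a finite set of identities of degree $n$ such that, over
every ring $R$, any map satisfying them is $R$-polynomial of degree $\le n$.
\end{thm}

\begin{proof}
We use a theorem of Cohen \cite{Co} (see also \cite{NR}). For fixed $c$, the
ideals of $\Z[t_i,z_{1,i},\dots,z_{c,i}:i\ge1]$ that are stable under the group
$\mathfrak S$ of permutations of the index $i$ satisfy the ascending chain
condition. Let $E_c$ be the $S$-submodule spanned by the products
$z_{1,i_1}\cdots z_{c,i_c}$. A submodule of $E_c$ is the intersection of $E_c$
with the ideal it generates. So stable submodules of $E_c$ satisfy the chain
condition too.

Start with the identities \eqref{id1} and \eqref{id2}. Any identity
$\sum c_i[v_i]$ is the sum, over the subsets $C\subset\{1,\dots,d\}$, of the
elements
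\[
\sum_ic_i\prod_{l\in C}([v_{il}e_l]-1).
\]
Each of these is an alternating sum of images of the identity under coordinate
projections, hence is an identity in $|C|$ variables. It follows from
\eqref{id1} if $|C|>n$. So we only need to treat $d=n$.

Let $B$ be the quotient of $S[S^n]$ by the specializations of \eqref{id1} and
\eqref{id2}. It is an algebra whose augmentation ideal has zero $(n+1)$-st
power. Hence $[-v]$ is a polynomial in $[v]$, and $B$ is generated by the
elements $[\mu e_l]$, with $\mu$ a monomial in the $t_i$. If $\deg\mu>n$, then
\eqref{id2} expresses $[\mu e_l]$ linearly in terms of the $[\mu'e_l]$ with
$\mu'$ a proper divisor of $\mu$. Thus $B$ is spanned over $S$ by the products
of at most $n$ elements $[\mu e_l]-1$ with $\deg\mu\le n$. It is therefore an
equivariant quotient of a finite direct sum of modules $E_c$. So the kernel of
$B\to\G_S(S^n)$ is spanned by finitely many $\mathfrak S$-orbits. Add one
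identity for each orbit, and apply remark \ref{rm:test}.
\end{proof}

\section{Interpolation and the module $P^n_R(R^d)$}\label{sec:free}

By lemma \ref{lm:formal}(3) we can work locally. In this section, apart from
examples \ref{ex:global}, $R$ is local with maximal ideal $\m$, and its residue
field has $q\le\infty$ elements and characteristic $p$. A \emph{cover} of $R$ is
a surjection $A\to R$, where $A$ is the localization of a polynomial ring over
$\Z$ at a prime ideal. Covers exist, and lemma \ref{lm:formal}(4) applies to $A$.

Our tool is Newton interpolation at digit expansions. For discrete valuation
rings this is classical in the theory of integer-valued polynomials
\cite{CC,Bh}. Here we allow any elements of $\m$ in place of the uniformizer.

Suppose $q\le n$. Choose representatives $\omega_0=0,\omega_1,\dots,\omega_{q-1}$
of the residue classes, an integer $h$ with $q^h>n$, and
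$\pi_1,\dots,\pi_h\in\m$. For $a=\sum a_iq^i<q^h$, written in base $q$, put
\[
\tau_a=\sum_i\omega_{a_i}\pi_1\cdots\pi_i,\qquad
\delta_a=\prod_{i\ge1}\pi_i^{\lfloor a/q^i\rfloor}.
\]
Call $x\in R$ \emph{admissible} if $x\in\tau_c+\pi_1\cdots\pi_hR$ for some
$c<q^h$. If $q>n$, choose instead $\tau_0,\dots,\tau_n$ with distinct residues,
put $\delta_a=1$, and call every element admissible. In both cases let
$\nu_a(X)=\prod_{b<a}(X-\tau_b)$. For multi-indices with $|\ba|\le n$ put
$\tau_\ba=(\tau_{a_l})_l\in R^d$, $\delta_\ba=\prod\delta_{a_l}$ and
$\nu_\ba=\prod\nu_{a_l}(X_l)$. The $\nu_\ba$ form a basis of the polynomials of
degree $\le n$.

\begin{lem}\label{lm:interp}
\begin{enumerate}
\item The span of the elements $\exp(\tau_\bb)$, $|\bb|\le n$, consists of the
$\lambda\in\G_R(R^d)$ such that $\lambda(\nu_\ba)\in\delta_\ba R$ for all $\ba$.
\item If the coordinates of $x\in R^d$ are admissible, then $\cl x$ is a linear
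combination of the $\cl{\tau_\bb}$, $|\bb|\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that $\nu_a(\tau_a)$ is a unit multiple of $\delta_a$, and that
$\delta_a$ divides $\nu_a(x)$ for admissible $x$. This is clear if $q>n$. Let
$q\le n$. If $q^i$ exactly divides $a-b$, then $\tau_a-\tau_b$ is a unit multiple
of $\pi_1\cdots\pi_i$. Exactly $\lfloor a/q^i\rfloor$ integers $0\le b<a$ are
congruent to $a$ modulo $q^i$, which proves the first claim. If
$x\in\tau_c+\pi_1\cdots\pi_hR$, then $\pi_1\cdots\pi_i$ divides $x-\tau_b$
whenever $b\equiv c$ modulo $q^i$, $i\le h$. There are at least
$\lfloor a/q^i\rfloor$ such $b<a$, which proves the second.

Moreover $\nu_\ba(\tau_\bb)=0$ unless $b_l\ge a_l$ for all $l$. So we can write
$\nu_\ba(\tau_\bb)=\delta_\ba u_{\ba\bb}$ with $(u_{\ba\bb})$ triangular and
invertible. This proves (1), and shows that $\exp(x)$ lies in this span for
admissible $x$. For (2), lift all the data to a cover, taking an admissible lift
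of $x$. There $\iota$ is injective, so (2) holds over the cover, and it descends
to $R$.
\end{proof}

\begin{corol}\label{cor:principal}
\begin{enumerate}
\item If $q>n$, then $\iota$ is an isomorphism for every $M$.
\item If $\m$ is generated by a non-zero-divisor $\pi$, take $\pi_i=\pi$. Then
for every $n$ the $\cl{\tau_\bb}$ form a basis of $P^n_R(R^d)$, and $\iota$ is
injective on this module.
\item If $R$ is a field, $\iota$ is injective. If $R=\F_q$, then $P^n_R(R^d)$ is
the dual of the space of functions $R^d\to R$ given by polynomials of degree
$\le n$.
\end{enumerate}
\end{corol}

\begin{proof}
In each case all elements are admissible, so the $\cl{\tau_\bb}$ generate. In
(3) we have $\pi_i=0$, and we only need the $\bb$ with all $b_l<q$. The
corresponding matrix $(\nu_\ba(\tau_\bb))$ is triangular, and its diagonal
entries are non-zero-divisors, and units in case (1). This proves all the
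assertions for free modules. For $M=F/N$ in case (1), Vandermonde's determinant
shows that the elements $\exp(\tau_by)-1$, $0\le b\le n$, have the same span as
$\gamma_1(y),\dots,\gamma_n(y)$. Now apply lemma \ref{lm:formal}(2).
\end{proof}

\begin{examps}\label{ex:global}
\begin{enumerate}
\item If all residue fields of $R$ have more than $n$ elements, then
$P^n_R(M)=\G_R(M)$, and we recover Roby's polynomial laws of degree $\le n$.
\item If $R$ is an infinite Dedekind domain, $P^n_R(R^d)$ is projective, and its
dual is the module of integer-valued polynomials of degree $\le n$.
\item Let $R$ be a binomial ring. It is torsion-free, and $r^p=r$ in $R/pR$. So
a localization with finite residue field of characteristic $p$ has maximal ideal
generated by $p$, and $\iota$ is injective on free modules. The formula
$\cl v=\sum_{|\ba|\le n}\prod_l\binom{v_l}{a_l}(\cl{e_l}-1)^{a_l}$ holds after
applying $\iota$, hence holds in $P^n_R(R^d)$. Conversely, a map with such
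binomial expansions satisfies all identities, since binomial coefficients are
rational polynomials. So we recover the numerical maps of \cite{X}, and Passi's
maps for $R=\Z$.
\end{enumerate}
\end{examps}

We now turn to arbitrary local rings with finite $q$. Let
$Y=\prod_{b<q}(X-\omega_b)$, where the $\omega_b$ represent the residue classes,
so that $Y(R)\subset\m$. Put
\[
B_\ba=\prod_lX_l^{\,a_l\bmod q}\,Y(X_l)^{\lfloor a_l/q\rfloor},\qquad
j(\ba)=\sum_l\lfloor a_l/q\rfloor .
\]
The $B_\ba$ with $|\ba|\le n$ form a basis of the polynomials of degree $\le n$.
Let $\epsilon_\ba$ be the dual basis of $\G_R(R^d)$.

\begin{thm}\label{th:sym}
If $n<pq$, there is an isomorphism
\[
P^n_R(R^d)\cong\bigoplus_{|\ba|\le n}\Sym^{j(\ba)}_R(\m)\,\epsilon_\ba
\]
under which $\iota$ is the sum of the multiplication maps $\Sym^j_R(\m)\to R$.
\end{thm}

\begin{proof}
We may assume $q\le n$. Note that $j(\ba)<p$ and $n<q^2$. Take a cover $A\to R$
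with kernel $J$ and maximal ideal $\n$, lift the $\omega_b$, and regard
$L=P^n_A(A^d)$ as a submodule of $\G_A(A^d)$. Evaluating the $B_\ba$ shows that
$L\subset\bigoplus\n^{j(\ba)}\epsilon_\ba$.

Apply lemma \ref{lm:interp} to the local ring $A[T]_{(\n,T)}$ with $\pi_1=T$, so
that $\delta_\bb=T^{j(\bb)}$. The product of $q$ consecutive factors of $\nu_b$
is congruent to $Y$ modulo $T$. Hence
$\nu_\bb\in(T,Y(X_1),\dots,Y(X_d))^{j(\bb)}$. As
$Y(X_l)B_\ba=B_{\ba+qe_l}$, it follows that
$T^{j(\ba)}\epsilon_\ba(\nu_\bb)$ is divisible by $T^{j(\bb)}$. The lemma gives
\begin{equation}\label{eq:generic}
T^{j(\ba)}\epsilon_\ba=\sum_\bb c_\bb(T)\exp(\tau_\bb(T)),\qquad
c_\bb(T)\in A[T]_{(\n,T)}.
\end{equation}
We may substitute any $\pi\in\n$ for $T$. For $j=j(\ba)$ the number $j!$ is a
unit, and
\begin{equation}\label{eq:polar}
j!\,y_1\cdots y_j=\sum_{C\subset\{1,\dots,j\}}(-1)^{j-|C|}
\Bigl(\sum_{i\in C}y_i\Bigr)^j .
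\end{equation}
So $\n^j$ is generated by $j$-th powers of elements of $\n$, and
$L=\bigoplus\n^{j(\ba)}\epsilon_\ba$.

By lemma \ref{lm:formal}(2), the kernel $L'$ of $L\to P^n_R(R^d)$ is spanned by
\begin{equation}\label{eq:kernel}
J\exp(x)\quad\text{and}\quad\exp(x+y)-\exp(x),\qquad x\in A^d,\ y\in JA^d.
\end{equation}
Evaluating the $B_\ba$ gives $L'\subset\bigoplus J\n^{j(\ba)-1}\epsilon_\ba$,
where $J\n^{-1}$ means $J$. The reverse inclusion is clear for the summands with
$j=0$. Let $j=j(\ba)\ge1$. If $\pi,\pi'\in\n$ are congruent modulo $J$, then
\eqref{eq:generic} shows that $(\pi^j-\pi'^j)\epsilon_\ba\in L'$. These
differences generate $J\n^{j-1}$, by \eqref{eq:polar} with $y_1\in J$. So the
summands of $L/L'$ are $R$ for $j=0$ and $\n^j/J\n^{j-1}$ for $j\ge1$.

Finally, the maximal ideal of a regular local ring satisfies
$\Sym^j\n=\n^j$ \cite{Mi}. This holds for $A$, which is a filtered union of
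regular local rings along local homomorphisms. Hence
$\n^j/J\n^{j-1}=\Sym_A^j(\n/J)=\Sym^j_R(\m)$.
\end{proof}

\section{The module $P^n_R(M)$}

In this section $R$ is any ring, and we describe $P^n_R(M)$ for all $M$ under the
following hypothesis, which is automatic for $n\le3$:
\begin{equation}\tag{$\mathrm H_n$}
\text{for each maximal ideal $\m$, either $n<2\,|R/\m|$ or $R_\m$ is a field.}
\end{equation}

Let $I$ be the intersection of the ideals $I_q=(r^q-r:r\in R)$ over the prime
powers $q\le n$. Thus $I=I_2$ for $n=2$ and $I=I_3$ for $n=3$. The local rings of
$R/I_q$ are fields with at most $q$ elements. So $I_\m=\m R_\m$ if
$|R/\m|\le n$, and $I_\m=R_\m$ otherwise. Put $\bar R=R/I$ and $\bar M=M/IM$.
The local rings of $\bar R$ are finite fields. By corollary
\ref{cor:principal}(3), $P^n_{\bar R}(\bar M)$ is therefore the submodule of
$\G_{\bar R}(\bar M)$ spanned by the $\exp(x)$.

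\begin{lem}\label{lm:free}
Assume $(\mathrm H_n)$ and let $F$ be free. Then $\iota$ is injective on
$P^n_R(F)$, and its image contains $I\,\G_R(F)$.
\end{lem}

\begin{proof}
We may assume that $R$ is local and $F=R^d$. If $q>n$ or $R$ is a field, apply
corollary \ref{cor:principal}. Otherwise $I=\m$ and $n<2q\le pq$, and theorem
\ref{th:sym} applies with all $j(\ba)\le1$.
\end{proof}

\subsubsection*{Notations}
Assume $(\mathrm H_n)$. For free $F$, the lemma gives a natural map
$\varphi:I\tp\G_R(F)\to P^n_R(F)$ such that $\iota\varphi$ is the multiplication
map. It extends uniquely to a natural map
\[
\varphi:I\tp\G_R(M)\to P^n_R(M)
\]
for all $M$. Indeed, choose a free presentation $F'\xrightarrow{u}F\to M\to0$.
Then $\G_R(M)$ is the coequalizer of the two maps
$\G_R(F\oplus F')\to\G_R(F)$ induced by $(x,y)\mapsto x+u(y)$ and
$(x,y)\mapsto x$. The same holds after tensoring with $I$, and the two induced
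maps $P^n_R(F\oplus F')\to P^n_R(M)$ agree.

The module $I\tp\G_R(M)$ is a $\G_R(M)$-algebra without unit. For
$z=\sum_im_i\tp x_i\in I\tp M$, define in this algebra
\[
E(z)=\prod_i\Bigl(1+\sum_{k=1}^nm_i^k\tp\gamma_k(x_i)\Bigr)-1 .
\]
This is well defined: by the divided power relations, the factor attached to
$m\tp x$ turns sums in $m$ or in $x$ into products, and is the same for
$rm\tp x$ and $m\tp rx$. Let $\mu:I\tp M\to M$ be the multiplication. We have
\begin{equation}\label{eq:phi}
\varphi(m\tp\exp(x))=m\cl x,\qquad
\varphi(\exp(x)E(z))=\cl{x+\mu(z)}-\cl x .
\end{equation}
For free $M$ this is seen by applying $\iota$, and the general case follows by
naturality. Now put
\[
Z(M)=\Ker\mu=\Tor_1^R(\bar R,M),\qquad K^n(M)=\bigl(I\tp\G_R(M)\bigr)/D(M),
\]
where $D(M)$ is the span of the elements $\exp(x)E(z)$, $x\in M$, $z\in Z(M)$.
By \eqref{eq:phi}, $\varphi$ factors through $K^n(M)$.

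\begin{thm}\label{th:main}
Assume $(\mathrm H_n)$. For every $R$-module $M$ there is a natural exact
sequence
\[
0\longrightarrow K^n(M)\xrightarrow{\ \varphi\ }P^n_R(M)\longrightarrow
P^n_{\bar R}(\bar M)\longrightarrow0 .
\]
The extension itself is given as follows. If $M=F/N$ with $F$ free, then
\begin{equation}\label{eq:fibre}
P^n_R(F)\cong\G_R(F)\times_{\G_{\bar R}(\bar F)}P^n_{\bar R}(\bar F),
\end{equation}
and $P^n_R(M)$ is the quotient of this algebra by the ideal generated by the
elements $\exp(y)-1$, $y\in N$.

Conversely, if $R$ is noetherian and the natural map \eqref{eq:fibre} is
surjective for $F=R$, then $(\mathrm H_n)$ holds.
\end{thm}

\begin{proof}
Formula \eqref{eq:fibre} is lemma \ref{lm:free}, and the description of the
quotient is lemma \ref{lm:formal}(2). The image of $\varphi$ vanishes in
$P^n_{\bar R}(\bar M)$ for free $M$, by \eqref{eq:fibre}, hence for all $M$. By
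lemma \ref{lm:formal}(2), the kernel of the surjection
$P^n_R(M)\to P^n_{\bar R}(\bar M)$ is spanned by the right-hand sides of
\eqref{eq:phi}. So it equals the image of $\varphi$.

It remains to show that the kernel of $\varphi$ on $I\tp\G_R(M)$ lies in $D(M)$.
We first check that $D(M)$ commutes with localization. The module $D(M_\m)$ is
spanned by the elements
\[
\exp(x/w)E(z/w)=T_w^{-1}\bigl(\exp(x)E(z)\bigr),\qquad
x\in M,\ z\in Z(M),\ w\notin\m .
\]
Since $\prod_k(T_w-w^k)=0$, the operator $T_w^{-1}$ is a polynomial in $T_w$ over
$R_\m$. As $D(M)$ is stable under $T_w$, we get $D(M_\m)=D(M)_\m$. So we may
assume that $R$ is local. Using filtered colimits, we may also assume that $M$
is finitely generated.

If $q>n$, then $I=R$ and $\iota\varphi$ is the identity. Otherwise $I=\m$. Write
$M=F/N$ with $F$ free and $N\subset\m F=\m\tp F$. The image of $N$ in $\m\tp M$
lies in $Z(M)$. Let $\xi\in\m\tp\G_R(M)$ satisfy $\varphi(\xi)=0$, and lift it to
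\[
\tilde\xi\in\m\tp\G_R(F)=\m\,\G_R(F)\subset P^n_R(F).
\]
Then $\tilde\xi$ vanishes in $P^n_R(M)$, so it is a linear combination of
elements $\exp(x)(\exp(y)-1)$ with $x\in F$, $y\in N$. Such an element belongs
to $\m\tp\G_R(F)$, where it equals $\exp(x)E(y)$. Hence $\xi\in D(M)$.

For the converse, localize at a maximal ideal with $2q\le n$. Surjectivity
implies that $\m\gamma_{2q}(1)$ lies in the image of $\iota$. The value of
$\gamma_{2q}(1)$ on $Y^2$ is $1$, whereas every $\exp(x)$ has its value on $Y^2$
in $\m^2$. So $\m=\m^2$, and $\m=0$ by Nakayama's lemma.
\end{proof}

\begin{corol}
Assume $(\mathrm H_n)$. For every $M$,
\[
\Ker\iota\cong\Tor_1^R(\bar R,\G_R(M))/D(M),\qquad
\coker\iota\cong\G_{\bar R}(\bar M)/P^n_{\bar R}(\bar M).
\]
\end{corol}

\begin{proof}
Map the sequence of the theorem to
$0\to I\,\G_R(M)\to\G_R(M)\to\G_{\bar R}(\bar M)\to0$. The left vertical map is
onto, with the stated kernel, and the right one is injective. Apply the snake
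lemma.
\end{proof}

Now let $n=2$. The map $\chi:I_2\tp M\to P^2_R(M)$ of \cite[\S6.3]{GH} sends
$(r^2-r)\tp x$ to $(\cl{rx}-1)-r^2(\cl x-1)$. Its kernel was left undetermined
there. Let $E_2$ be the component of degree $2$ of $E$:
\[
E_2\Bigl(\sum m_i\tp x_i\Bigr)=\sum_im_i^2\tp\gamma_2(x_i)+
\sum_{i<j}m_im_j\tp\gamma_1(x_i)\gamma_1(x_j).
\]

\begin{corol}\label{cor:chi}
For all $R$ and $M$, the map $E_2$ is linear on $Z=\Tor_1^R(R/I_2,M)$, and
\[
\Ker\chi=\Ker\Bigl(Z\xrightarrow{\ E_2\ }\bigl(I_2\tp\Gamma^2_R(M)\bigr)/MZ\Bigr),
\]
where $MZ$ is the span of the products $\gamma_1(x)z$, $x\in M$, $z\in Z$.
\end{corol}

\begin{proof}
For $z,z'\in Z$ we have $E_2(z+z')-E_2(z)-E_2(z')=zz'=\gamma_1(\mu z)z'=0$.
Moreover $E_2(z)$ maps to $\gamma_2(\mu z)=0$ in $\Gamma^2_R(M)$. So it lies in
$\Tor_1^R(R/I_2,\Gamma^2_R(M))$ and is killed by $I_2$. Hence
$E_2(rz)=r^2E_2(z)=rE_2(z)$. Since $\exp(x)E(z)=z+E_2(z)+\gamma_1(x)z$, we get
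\[
D(M)=\{z+E_2(z):z\in Z\}+MZ .
\]
Finally $\chi=-\varphi$ on $I_2\tp M$, as one sees by applying $\iota$ in the
free case. By theorem \ref{th:main}, $\Ker\chi=D(M)\cap(I_2\tp M)$.
\end{proof}

\begin{examps}
\begin{enumerate}
\item If $R=\Z$, then $Z$ consists of the $z=2\tp x$ with $2x=0$, and
$E_2(z)=\gamma_1(x)z$. So $\Ker\chi=Z$, as found in \cite{GH}.
\item If $R=\F_2[t]$ and $M=R/(t)$, then $Z\cong\F_2$,
$\Gamma^2_R(M)\cong R/(t^2)$ and $MZ=0$. Here $E_2$ is non-zero on $Z$, so
$\chi$ is injective although $Z\ne0$.
\end{enumerate}
\end{examps}

\section{The map $P^n_R(R^d)\to\G_R(R^d)$}

Say that $R$ has property \Inj n if $\iota$ is injective on $P^n_R(R^d)$ for all
$d$. Equivalently, every $R$-polynomial map of degree $\le n$ from $R^d$ to an
injective module is given by an ordinary polynomial of degree $\le n$. By lemma
\ref{lm:free}, all rings have this property for $n\le3$. We now treat all
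degrees.

\begin{thm}\label{th:inj}
A noetherian ring $R$ has property \Inj n if and only if each maximal ideal $\m$
with finite residue field, of order $q$ and characteristic $p$, satisfies one of
the following conditions:
\begin{enumerate}
\item $n<2q$;
\item $R_\m$ is regular and $n<pq$;
\item $R_\m$ is regular, and either $\dim R_\m\le1$ or $p\notin\m^2R_\m$.
\end{enumerate}
\end{thm}

For instance, \Inj4 fails for $\Z/4\Z$ and for $\F_2[s,t]$, while $\F_2[t]$ and
$\Z[s,t]$ have \Inj n for all $n$. As we have imposed all identities, no system
of identities independent of the ring can give the embedding for all rings when
$n\ge4$. This is the non-homogeneous counterpart of the bound $m\le5$ recalled
in the introduction. The proof needs two lemmas.

\begin{lem}\label{lm:mono}
Property \Inj n implies \Inj{n-1}.
\end{lem}

\begin{proof}
If $\sum c_i[v_i]$ is an identity of degree $n$, then each $\sum c_iv_{il}[v_i]$
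is an identity of degree $n-1$. So the product of a linear form and an
$R$-polynomial map of degree $\le n-1$ has degree $\le n$. This applies to
\[
f:R^d\oplus R\to P^{n-1}_R(R^d),\qquad f(x,z)=z\cl x .
\]
Let $\xi\in R[R^d]$ vanish in $\Gamma^{\le n-1}_R(R^d)$. Then
$\xi\cdot([e_{d+1}]-1)$ vanishes in $\G_R(R^{d+1})$, hence in $P^n_R(R^{d+1})$.
Its image under $f$ is the class of $\xi$, which is therefore zero.
\end{proof}

\begin{lem}\label{lm:dense}
Let $(R_0,\m_0)\to(R,\m)$ be a flat local homomorphism with $\m=\m_0R$, inducing
an isomorphism of finite residue fields. If $R_0$ has \Inj n, so does $R$.
\end{lem}

\begin{proof}
We may assume $q\le n$. Choose $h$ with $q^h>n$, and take the $\omega_b$ in
$R_0$. Since $R=R_0+\m_0^hR$, every element of $R^d$ is the sum of an element of
$R_0^d$ and of elements $\pi_1\cdots\pi_hze_l$ with $\pi_i\in\m_0$, $z\in R$. By
lemma \ref{lm:interp}(2), $\cl{\pi_1\cdots\pi_hze_l}$ is a linear combination of
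elements $\cl{\tau_be_l}$ with $\tau_b\in R_0$. Hence the algebra homomorphism
$R\tp_{R_0}P^n_{R_0}(R_0^d)\to P^n_R(R^d)$ is onto. Its composite with $\iota$ is
injective by flatness, so $\iota$ is injective.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:inj}]
By lemma \ref{lm:formal}(3) and corollary \ref{cor:principal}(1), we may assume
that $R$ is local with finite residue field $k$.

\smallskip\noindent\emph{Sufficiency.}
Cases (1) and (2) follow from theorem \ref{th:sym}, since $\Sym^j\m=\m^j$ for
$j\le1$, and for all $j$ if $R$ is regular. The case $\dim R\le1$ is corollary
\ref{cor:principal}. Let $R$ be regular of dimension $s\ge2$ with $p\notin\m^2$.
Choose $\theta\in R$ whose residue generates $k$, and $G\in\Z[X]$ lifting the
minimal polynomial of this residue. As $G'(\theta)$ is a unit, we can change
$\theta$ modulo $\m$ so that $p,G(\theta)$ extend to a regular system of
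parameters $p,G(\theta),t_3,\dots,t_s$. Let $R_0$ be the localization of
$\Z[X,T_3,\dots,T_s]$ at $(p,G(X),T_3,\dots,T_s)$. The map $R_0\to R$ sending $X$
to $\theta$ and $T_i$ to $t_i$ induces an isomorphism of completions. Lemmas
\ref{lm:formal}(4) and \ref{lm:dense} now give \Inj n for all $n$.

\smallskip\noindent\emph{Necessity.}
By lemma \ref{lm:mono}, we must disprove \Inj{2q} when $R$ is singular, and
\Inj{pq} when $R$ is regular of dimension $\ge2$ with $p\in\m^2$. By lemma
\ref{lm:dense} we may assume that $R$ is complete. Write $R=A/J$ with
$A=W(k)[[t_1,\dots,t_s]]$, where $W(k)$ is the ring of Witt vectors and the $t_i$
map to minimal generators of $\m$. Let $\n$ be the maximal ideal of $A$. By the
first part of the proof, $L=P^n_A(A^d)$ is a subalgebra of $V=\G_A(A^d)$. If $R$
has \Inj n, then
\begin{equation}\label{eq:test}
L\cap JV\ \text{ is spanned by the elements \eqref{eq:kernel}.}
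\end{equation}

We need some elements of $L$ of top degree. Lemma \ref{lm:interp}(1) gives
\begin{equation}\label{eq:lead1}
\delta_n\gamma_n(e_l)\in L .
\end{equation}
Applied in degree $q$, this shows that for $\pi\in\n$ the algebra $L$ contains an
element $\pi\gamma_q(e_l)+(\text{terms of higher degree})$. Multiplying such
elements, we get
\begin{equation}\label{eq:lead2}
\n^j\,\gamma_q(e_{l_1})\cdots\gamma_q(e_{l_j})\subset L\qquad\text{if }n=jq .
\end{equation}

\smallskip\noindent\emph{The singular case.}
Assume \Inj{2q} and take $n=2q$, $d=2$. For $c\in J\cap\n^2$, the element
$c\,\gamma_q(e_1)\gamma_q(e_2)$ lies in $L\cap JV$ by \eqref{eq:lead2}. Its value
on $Y(X_1)Y(X_2)$ is $c$. The values of the elements \eqref{eq:kernel} on this
polynomial lie in $J\n$. Hence $J\cap\n^2=J\n$ by \eqref{eq:test}. So $J$ is
generated by part of a regular system of parameters, and $R$ is regular.

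\smallskip\noindent\emph{The ramified case.}
Here $s\ge2$ and $J=(\eta)$, where $\eta=p-g$ with $g\in(t_1,\dots,t_s)^2$. Take
$n=pq$ and $d=1$. Put $\mathfrak t=(t_1^p,\dots,t_s^p)$ and
\[
\mathfrak a=p\n^p+\n\mathfrak t,\qquad
\mathfrak e=(\eta^{p-1})+\mathfrak t+p\n^{p-1}.
\]
We have $\gamma_q(1)^p=\frac{(pq)!}{(q!)^p}\gamma_{pq}(1)$, and this coefficient
has $p$-adic valuation $1$. Also $\delta_{pq}$ is $\pi_1^p$ or $\pi_1^p\pi_2$. So
\eqref{eq:lead1} and \eqref{eq:lead2} give $\mathfrak a\gamma_{pq}(1)\subset L$.
On the other hand, for $y\in\n$ and $z\in A$ we have $y^p\in\mathfrak e$ and
$(y+\eta z)^p-y^p\in\eta\mathfrak e$. So the values of the elements
\eqref{eq:kernel} on $Y^p$ lie in $\eta\mathfrak e$.

It now suffices to find $b\notin\mathfrak e$ with $b\eta\in\mathfrak a$. For then
$b\eta\gamma_{pq}(1)$ lies in $L\cap JV$ and has the value
$b\eta\notin\eta\mathfrak e$ on $Y^p$, contrary to \eqref{eq:test}.

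Suppose first that $g^{p-1}\in(p)+\mathfrak t$. Take $b=(t_1\cdots t_s)^{p-1}$.
Then $\mathfrak e\subset(p)+\mathfrak t$, so $b\notin\mathfrak e$. We have
$gb\in\n\mathfrak t$, and $pb\in p\n^p$ because $s(p-1)\ge p$. Hence
$b\eta\in\mathfrak a$.

Suppose next that $g^{p-1}\notin(p)+\mathfrak t$. Take $b=\eta^{p-1}-p^{p-1}$.
Then
\[
b\eta=(p-g)^p-p^p+p^{p-1}g\in(g^p)+p\n^p\subset\mathfrak a,
\]
the last inclusion coming from $g=\sum a_it_i$ with $a_i\in\n$. If $b$ were in
$\mathfrak e$, we could write
$p^{p-1}\in u\eta^{p-1}+\mathfrak t+p\n^{p-1}$ with $u\in A$. Modulo $\n^p$ this
reads $(1-u)p^{p-1}\equiv0$, so $u$ is a unit. Modulo $(p)+\mathfrak t$ it then
gives $g^{p-1}\equiv0$, a contradiction.
\end{proof}

\section{Generators and relations for polynomial ideals and cubic maps}

\subsection{Polynomial ideals}
Let $(f_a)$ be a family of polynomials in $\Z[X_1,\dots,X_d]$, not all zero. Let
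$I_f(R)$ be the ideal generated by the values $f_a(r)$, $r\in R^d$. A
\emph{functorial presentation} of $I_f$ is a set of formal relations
$\sum c_i[v_i]_{a_i}=0$, with $c_i\in S$ and $v_i\in S^d$, such that for every
ring $R$ their specializations present the module $I_f(R)$ on the generators
$[r]_a\mapsto f_a(r)$. Define polynomials $g_{a,l}$ by
$f_a(X+He_l)-f_a(X)=H\,g_{a,l}(X,H)$.

\begin{thm}\label{th:ideals}
The ideal $I_f$ has a functorial presentation if and only if no prime divides all
the values on $\Z^d$ of the $f_a$ and of their first partial derivatives. In that
case a presentation is given by
\begin{align}
f_a(r)\,[s]_b&=f_b(s)\,[r]_a,\label{eq:K}\\
[r+tf_b(s)e_l]_a-[r]_a&=t\,g_{a,l}(r,tf_b(s))\,[s]_b,\label{eq:T}
\end{align}
for $r,s\in R^d$ and $t\in R$.
\end{thm}

\begin{proof}
Let $U$ be the module with these generators and relations, and let
$\psi:U\to I_f(R)$ be the evident surjection. By \eqref{eq:K},
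$\psi(u)v=\psi(v)u$. So $uv=\psi(u)v$ makes $U$ a commutative $R$-algebra without
unit. We claim that
\[
[r+\psi(u)e_l]_a-[r]_a=g_{a,l}(r,\psi(u))\,u\qquad\text{for all }u\in U,\ r\in R^d.
\]
For $u=t[s]_b$ this is \eqref{eq:T}. If it holds for $u$ and $v$, then it holds
for $u+v$: evaluate at $H=u$, $H'=v$ the polynomial identity
\[
g_{a,l}(r,H)H+g_{a,l}(r+He_l,H')H'=g_{a,l}(r,H+H')(H+H').
\]
This proves the claim. If now $\psi(u)=0$, the claim gives
$(\partial_lf_a)(r)\,u=0$, and \eqref{eq:K} gives $f_a(r)u=0$. Under the
hypothesis these coefficients generate the unit ideal, so $u=0$.

Conversely, suppose that a prime $p$ divides all these values. Write
$I_f(\Z)=m\Z$, so that $m\ne0$ and $p\mid m$. Let $R=\Z/m\Z$; then $I_f(R)=0$. By
Taylor's formula, the class of $f_a(r)$ in the $R$-module $m\Z/pm\Z$ depends only
on $r$ modulo $m$. These classes generate $m\Z/pm\Z$. They satisfy all
specializations in $R$ of any relation valid over $S$, since specializations lift
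to $\Z$. So such relations cannot present the zero module.
\end{proof}

For $m\ge2$, the derivative of $X^m-X$ at $0$ is $-1$. Thus the theorem presents
every ideal $I_m$ by two relations. By contrast, the ideals $2R$ and
$(r^2(r-1)^2:r\in R)$ have no functorial presentation.

\subsection{Cubic maps}
Theorem \ref{th:finite} does not say which identities to take. In degree $3$ they
can be written down. Put $D_{x,y}(r)=d_f(rx,y)-r\,d_f(x,y)$.

\begin{prop}
A map $f$ with $f(0)=0$ is $R$-polynomial of degree $\le3$ if and only if, for
all $r,s,x,y$:
\begin{enumerate}
\item the map $d_f(-,y)$ is $R$-quadratic;
\item the map $x\mapsto f(rx)-r^3f(x)$ is $R$-quadratic;
\item $d_f(rx,sy)=rs\,d_f(x,y)+sD_{x,y}(r)+rD_{y,x}(s)$;
\item $3\bigl(f(rsx)-r^2f(sx)-sf(rx)+r^2sf(x)\bigr)=r(s^3-s)D_{x,x}(r)$.
\end{enumerate}
\end{prop}

\begin{proof}
Forms of degree $1$, $2$ and $3$ satisfy (1)--(4), so these are identities.
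Conversely, let $f$ be defined on $R^d$ and satisfy (1)--(4). By remark
\ref{rm:test} it suffices to show that $f$ kills every $\xi\in R[R^d]$ that
vanishes in $\Gamma^{\le3}$. As in the proof of theorem \ref{th:finite}, we may
assume that $\xi=\sum_ic_i\prod_{l=1}^d([v_{il}e_l]-1)$.

By (1) the third cross-effect of $f$ is trilinear. This settles $d\ge4$, and also
$d=3$, where $\sum c_iv_{i1}v_{i2}v_{i3}=0$. Again by (1), $D_{x,y}$ is quadratic
and vanishes at $0$ and $1$. By \cite[3.6]{GH} it is the composite of
$r\mapsto r^2-r$ with a linear map on $I_2$. With (3), this shows that
$d_f(re_1,se_2)$ is a linear function of
$(rs,\,s(r^2-r),\,r(s^2-s))\in R\oplus I_2\oplus I_2$, which settles $d=2$.

Let $d=1$. We have $\sum c_ir_i^k=0$ for $k=1,2,3$, and we must show that
$\sigma=\sum c_if(r_i)$ is zero. We do so after inverting $3$ and after inverting
$2$. Write $D=D_{1,1}$, and take $f$ to be the universal map on $R$ satisfying
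(1)--(4).

Invert $3$. By (3) and (4), $f$ is quadratic modulo the span of the $D(r)$. By
the proof of proposition \ref{pr:deg2}, $\sigma$ lies in this span, which is a
quotient of $I_2[1/3]$. The map to $\Gamma^{\le3}(R)[1/3]$ sends $D(r)$ to
$3(r^2-r)\gamma_3(1)$, so it is injective on this span. Hence $\sigma=0$.

Invert $2$. The even part of $f$ is quadratic, by (2) with $r=-1$, so it
contributes $0$ to $\sigma$. We may therefore replace $f$ by its odd part. An odd
quadratic map $g$ is linear, since $d_g$ and the maps $g(rx)-rg(x)$ are both odd
and even. Put $[r]=f(r)-rf(1)$. Then (2) gives the first formula below. The
second follows from (3), the equality $2D(r)=(r^2-r)D(2)$ and the oddness of
$d_f$:
\[
[rs]=r^3[s]+s[r],\qquad [r+s]=[r]+[s]+\tfrac12rs(r+s)[2].
\]
The first formula implies \eqref{eq:K} for $X^3-X$. Now use these formulas and
\eqref{eq:K} to express in turn $[s^3]$, $[s^3-s]$, $[t(s^3-s)]$ and
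$[r+t(s^3-s)]-[r]$ as multiples of $[s]$. The coefficients are universal
polynomials in $r,s,t$ over $\Z[1/2]$. Taking $f(x)=x^3$ shows that the last
coefficient is the one in \eqref{eq:T}. By theorem \ref{th:ideals}, $[r]$ is a
linear function of $r^3-r\in I_3$. Hence $\sigma=0$.
\end{proof}

\section*{Perspectives}

Two problems remain open. Theorem \ref{th:finite} is not effective, and we have
no explicit complete list of identities for $n\ge4$. Also, when $n\ge pq$ and the
maximal ideal is not principal, theorem \ref{th:inj} decides for noetherian rings
whether $P^n_R(R^d)$ embeds in divided powers, but we have no closed formula for
this module comparable to theorem \ref{th:sym}.

\begin{thebibliography}{99}

\bibitem{Bh} M. Bhargava, $P$-orderings and polynomial functions on arbitrary
subsets of Dedekind rings, \textit{J. Reine Angew. Math.} \textbf{490} (1997),
101--127.

\bibitem{CC} P.-J. Cahen and J.-L. Chabert, \textit{Integer-valued polynomials},
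Math. Surveys Monogr. 48, Amer. Math. Soc., 1997.

\bibitem{Co} D. E. Cohen, Closure relations, Buchberger's algorithm, and
polynomials in infinitely many variables, in \textit{Computation theory and
logic}, Lecture Notes in Comput. Sci. 270 (1987), 78--87.

\bibitem{GH} H. Gaudier and M. Hartl, Quadratic maps between modules,
\textit{J. Algebra} \textbf{322} (2009); arXiv:0809.0194.

\bibitem{MP1} M. Maciejewski and A. Pr\'oszy\'nski, Mappings of degree 5, parts I
and II, \textit{Colloq. Math.} \textbf{117} (2009), 223--242, and \textbf{147}
(2017), 257--264.

\bibitem{MP2} M. Maciejewski and A. Pr\'oszy\'nski, On $n$-derivations and
relations between elements $r^n-r$ for some $n$, \textit{Bull. Polish Acad. Sci.
Math.} \textbf{62} (2014), 29--42.

\bibitem{Mi} A. Micali, Sur les alg\`ebres universelles, \textit{Ann. Inst.
Fourier} \textbf{14} (1964), 33--87.

\bibitem{NR} U. Nagel and T. R\"omer, FI- and OI-modules with varying
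coefficients, arXiv:1710.09247.

\bibitem{Pa} I. B. S. Passi, Polynomial maps on groups, \textit{J. Algebra}
\textbf{9} (1968), 121--151.

\bibitem{P1} A. Pr\'oszy\'nski, Forms and mappings. I: Generalities,
\textit{Fund. Math.} \textbf{122} (1984), 219--235.

\bibitem{P2} A. Pr\'oszy\'nski, Relations between elements $r^2-r$,
\textit{Bull. Polish Acad. Sci. Math.} \textbf{55} (2007), 317--323.

\bibitem{P3} A. Pr\'oszy\'nski, Relations between elements $r^{p^l}-r$ and
$p\cdot1$ for a prime $p$, \textit{Bull. Polish Acad. Sci. Math.} \textbf{62}
(2014), 233--242.

\bibitem{Ro} N. Roby, Lois polyn\^omes et lois formelles en th\'eorie des
modules, \textit{Ann. Sci. \'Ecole Norm. Sup.} (3) \textbf{80} (1963), 213--348.

\bibitem{X} Q. R. Xantcha, Polynomial maps of modules, arXiv:1112.0991.

\end{thebibliography}
\end{document}
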